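\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{introtheorem}{Theorem}
\newtheorem{introcor}[introtheorem]{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[proposition]{Example}

\newcommand{\K}{\mathbb K}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fv}{\mathfrak v}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\LFD}{LFD}
\DeclareMathOperator{\LND}{LND}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ini}{in}
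\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\trdeg}{trdeg}
\newcommand{\xc}[1]{\par\medskip\noindent{\em #1} }

\title[Finite tests for rigidity]{Finite tests for the rigidity of Lie algebras of locally finite derivations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be a finitely generated commutative algebra over a field of characteristic zero, and let $L$ be a Lie algebra generated by finitely many derivations of $A$. Belabbas proved that $L$ is finite-dimensional if all of its elements are locally finite. We show that it suffices to test the commutators of length at most $N(d)$ in the generators. Here $N$ is an explicit function, $d=\dim A$ when $A$ is reduced, and in general $d$ is at most the number of generators of $A$. The bound depends neither on the number of the derivations nor on their degrees. We also prove that finitely many locally finite derivations generate a finite-dimensional Lie algebra as soon as every $d$ of them do, and that the number $d$ is optimal. Consequently, finitely many connected algebraic groups of automorphisms of a $d$-dimensional affine variety generate an algebraic group if and only if every $d$ of them do. The proofs rest on a degeneration, along a critical valuation, to homogeneous locally nilpotent derivations.
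\end{abstract}

\maketitle

\section{Introduction}

Fix a field $\K$ of characteristic zero and a nonzero finitely generated commutative $\K$-algebra $A$. A family $S$ of derivations \emph{acts locally finitely} if every element of $A$ lies in a finite-dimensional $S$-stable subspace. It \emph{acts locally nilpotently} if every element of $A$ is killed by all sufficiently long products of members of $S$. For a single derivation, these conditions define the sets $\LFD(A)$ and $\LND(A)$. The \emph{commutators} in $S$ are the members of $S$ and their iterated brackets, in any arrangement. The \emph{length} of a commutator is its number of letters.

Belabbas recently proved that a finitely generated Lie subalgebra $L\subseteq\LFD(A)$ is finite-dimensional \cite[Theorem~1]{Bel}. He deduced a criterion for algebraic subgroups of an automorphism group to generate an algebraic group, and hence an answer to a problem of Popov \cite[Problem~3.1]{Pop}. The criterion imposes a condition on every element of $L$, that is, on all linear combinations of commutators of all lengths. Linear combinations are essential to its proof, which works with the elements of $L$ vanishing to second order at chosen points. We show that a finite list of commutators, fixed in advance, is enough.

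\subsection*{Main results}
Put
$$
d(A):=\max_{\fp\in\Ass(A)}\dim_{\kappa(\fp)}\bigl(\Omega_{A/\K}\otimes_A\kappa(\fp)\bigr).
$$
This integer equals $\dim A$ if $A$ is reduced, and it is at most $n$ if $A$ is generated by $n$ elements. In the three theorems below, $d\geq\max(1,d(A))$ is an integer, $S$ is a finite family in $\Der_\K(A)$, and $L:=\Lie_\K(S)$. We set
$$
N(1):=1,\qquad N(2):=2,\qquad N(d):=(2d)^{8d(d-1)}\quad(d\geq3).
$$

\begin{introtheorem}[Commutators of bounded length suffice]\label{thm:main}
If every commutator in $S$ of length at most $N(d)$ is locally finite, then $L$ is finite-dimensional and acts locally finitely on $A$.
\end{introtheorem}

Theorem~\ref{thm:main} contains the theorem of Belabbas, which we do not use. Our second result, in the style of Helly's theorem, determines how many generators have to be examined at a time.

\begin{introtheorem}[Subfamilies of size $d$ suffice]\label{thm:helly}
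Suppose that $S\subseteq\LFD(A)$, and that every subfamily with at most $d$ members generates a finite-dimensional Lie algebra. Then $L$ is finite-dimensional and acts locally finitely on $A$.
\end{introtheorem}

If linear combinations are tested as well, a quadratic length is enough.

\begin{introtheorem}[A quadratic bound for Lie polynomials]\label{thm:quadratic}
Suppose that $\K$ is uncountable. If every linear combination of commutators in $S$ of length at most $\binom{d+1}2$ is locally finite, then $L$ is finite-dimensional and acts locally finitely on $A$.
\end{introtheorem}

For every $d\geq2$, the number $d$ in Theorem~\ref{thm:helly} is optimal, and $N(d)$ cannot be replaced by a number smaller than $d$ (Example~\ref{ex:sharp}). Thus Theorem~\ref{thm:main} is optimal for curves and surfaces. For $d\geq3$ we do not determine the least possible length, and $N(d)$ is probably far from it. For nonreduced algebras, $d(A)$ cannot be replaced by any function of $\dim A$ in Theorems~\ref{thm:main} and~\ref{thm:helly} (Example~\ref{ex:nonreduced}).

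\subsection*{Consequences of the main results}
Theorems~\ref{thm:main} and~\ref{thm:helly} combine as follows: a finite family that does not act locally finitely has a commutator of length at most $N(d)$, in at most $d$ distinct letters, that is not locally finite. In particular, the linear span of any subset of $\LFD(A)$ closed under brackets is contained in $\LFD(A)$. For automorphism groups we obtain the following.

\begin{introcor}[Algebraicity of generated subgroups]\label{cor:groups}
Let $\K$ be algebraically closed, let $X$ be an affine variety of dimension $d\geq1$, and let $G_1,\ldots,G_m\subseteq\Aut(X)$ be connected algebraic subgroups. Let $S$ be a union of bases of the $\Lie(G_i)$. The following are equivalent:
\begin{enumerate}
\item $G_1,\ldots,G_m$ generate an algebraic subgroup;
\item any $d$ or fewer of the $G_i$ generate an algebraic subgroup;
\item every commutator in $S$ of length at most $N(d)$ is locally finite on $\K[X]$.
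\end{enumerate}
\end{introcor}

For Popov's problem on two unipotent one-parameter subgroups of $\Aut(\mathbb A^n)$, this gives a criterion consisting of one finite list of commutators for each $n$.

\subsection*{Outline of the proof of Theorem~\ref{thm:main}}
We may assume that $A$ is a domain. Suppose that $S$ does not act locally finitely. We give each $D\in S$ a weight, and look for a degree function on $A$ that $D$ raises by at most its weight. Lowering the weights as far as possible produces a \emph{critical} degree function. On the associated graded domain the induced family does not act locally nilpotently, although each locally finite commutator has become locally nilpotent.

We then find commuting commutators $v_1,\ldots,v_p$ of bounded length whose total weight is nonnegative for every weight that is bounded below on nonzero commutators. This step uses Cartan's classification of primitive Lie algebras. Since the $v_i$ are locally nilpotent, we can give each of them weight $-1$ and degenerate again. The new degree function cannot come from the existing grading, so the rank of the grading increases. As this rank is at most $d$, repeating the step leads to a contradiction.

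\subsection*{Related work}
Bezushchak, Petravchuk and Zelmanov proved that finitely generated Lie subalgebras of $\LND(A)$ are nilpotent \cite{BPZ}. Finiteness results under a solvability hypothesis appear in \cite{Bel,CKRS,CDR}. Bezushchak and Petravchuk obtained an analogue of the theorem of Belabbas in positive characteristic, assuming local finiteness of the commutators of all lengths \cite{BP}. Their proof uses $p$-th powers of derivations; Proposition~\ref{prop:charp} bounds the length in that setting too. For root derivations, Arzhantsev, Liendo and Stasyuk gave a finite-dimensionality criterion in terms of cycles \cite{ALS}. Our examples, and our computation in dimension two, are of that kind.

The models for Theorem~\ref{thm:main} are Jacobson's theorem on weakly closed sets \cite[Chapter~II]{Jac} and Shirshov's theorem on PI-algebras \cite{Shi}. Passing to an associated graded algebra is a standard tool for locally nilpotent derivations, due largely to Makar-Limanov; see \cite{Fre}. The appearance of a non-nilpotent leading term at a critical slope is familiar from irregular linear connections \cite[\S11]{Katz}.

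\subsection*{Organization of the paper}
Section~\ref{sec:domains} reduces the theorems to domains. Section~\ref{sec:degree} constructs critical degree functions, and Section~\ref{sec:degeneration} applies them to locally finite derivations. Section~\ref{sec:proof} proves the three theorems from a statement on locally nilpotent derivations, which is established in Section~\ref{sec:lnd}. Section~\ref{sec:consequences} contains the examples and applications.

\subsection*{Conventions}
An \emph{affine algebra} is a finitely generated commutative $\K$-algebra. A \emph{domain} is a commutative $\K$-domain, not necessarily finitely generated. Families are indexed, so repetitions are allowed. Words (including the empty word) and commutators in $S$ are formal expressions, and we use the same symbols for the operators they define. A commutator is \emph{nonzero} if its operator is. A \emph{weight} is a function $\lambda$ on $S$; for a word or commutator $u$, we write $\lambda(u)$ for the sum of the weights of its letters.

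Gradings are by torsion-free abelian groups. The \emph{rank} of a grading is the rational rank of the group generated by the degrees that occur. For a domain it is at most the transcendence degree, because nonzero homogeneous elements with independent degrees are algebraically independent.

\section{From affine algebras to domains}\label{sec:domains}

We use the following facts from \cite[Propositions~2.2 and~3.3, Corollary~2.5, Lemma~3.1]{Bel}. The first goes back to Kac and Fernando.

\begin{proposition}\label{prop:known}
\leavevmode
\begin{enumerate}
\item If a finite-dimensional Lie algebra is generated by elements that are locally finite on a module, then it acts locally finitely on that module.
\item A solvable Lie algebra generated by finitely many elements with locally finite adjoint action is finite-dimensional.
\item Let $A$ be affine. A Lie subalgebra of $\Der_\K(A)$ that acts locally finitely is finite-dimensional. If $D\in\LFD(A)$, then $\ad_D$ is locally finite on $\Der_\K(A)$.
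\end{enumerate}
\end{proposition}

Call a subspace $V\subseteq\Der_\K(A)$ \emph{power-bounded} if, for each $a\in A$, the elements $\xi^na$ with $\xi\in V$ and $n\geq0$ span a finite-dimensional space.

\begin{lemma}[Reduction to domains]\label{lem:domains}
Let $A$ be affine. There are affine domains $B_\fp$, $\fp\in\Ass(A)$, of dimension at most $d(A)$, and Lie algebra homomorphisms $\Der_\K(A)\to\Der_\K(B_\fp)$, such that:
\begin{enumerate}
\item locally finite derivations and power-bounded subspaces have images of the same kind;
\item a finite family $S\subseteq\LFD(A)$ that acts locally finitely on every $B_\fp$ acts locally finitely on $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
In characteristic zero, derivations preserve every associated prime $\fp$ \cite{Sei}, and hence its symbolic powers $\fp^{(j)}$. Put $\kappa:=\kappa(\fp)$ and
$$
M_j:=\fp^{(j)}/\fp^{(j+1)}\subseteq V_j:=\fp^jA_\fp/\fp^{j+1}A_\fp .
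$$
Let $B_\fp$ be the subalgebra of $\Sym_\kappa V_1$ generated by $M_0=A/\fp$ and $M_1$. Its dimension is $\trdeg_\K\kappa+\dim_\kappa V_1$, which equals $\dim_\kappa(\Omega_{A/\K}\otimes\kappa)$ by the conormal sequence. A derivation of $A$ acts compatibly on $\kappa$ and $V_1$. It therefore induces a derivation of $\Sym_\kappa V_1$ preserving $B_\fp$. Since $M_0$ and $M_1$ are subquotients of $A$, the Leibniz rule gives (1).

For (2), the image $L_\fp$ of $\Lie_\K(S)$ in $\Der_\K(B_\fp)$ is finite-dimensional by Proposition~\ref{prop:known}(3). A derivation acting trivially on $B_\fp$ acts trivially on $\Sym^j_\kappa V_1$, hence on its quotient $V_j$. The action on $M_j$ thus factors through $L_\fp$, and it is locally finite by Proposition~\ref{prop:known}(1). Since $S$ is finite, an extension of locally finite modules is locally finite. So $S$ acts locally finitely on each $A/\fp^{(j)}$. By primary decomposition, $A$ embeds in $\prod_\fp A/\fp^{(j)}$ for large $j$.
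\end{proof}

\section{Degree functions and critical weights}\label{sec:degree}

In this section $\K$ is algebraically closed and $B$ is a domain of finite transcendence degree $d$.

\xc{Abhyankar degree functions.}
Order $\Gamma:=\R\oplus\R\eta$ lexicographically, so that $\eta$ is a positive infinitesimal. A \emph{degree function} is a map $\delta:B\setminus\{0\}\to\Gamma$, extended by $\delta(0):=-\infty$, such that
$$
\delta(\K^\times)=0,\qquad\delta(ab)=\delta(a)+\delta(b),\qquad\delta(a+b)\leq\max(\delta(a),\delta(b)).
$$
It is \emph{real} if its finite values lie in $\R$. It takes finitely many values on each finite-dimensional subspace. The algebra $\gr_\delta B:=\bigoplus_\gamma\{\delta\leq\gamma\}/\{\delta<\gamma\}$ is a domain, and we write $\bar a$ for the leading form of $a\neq0$.

Let $B'\subseteq B$ be a subalgebra. Elements whose leading forms are algebraically independent over $\gr_\delta B'$ are algebraically independent over $B'$. In particular $\trdeg\gr_\delta B\leq d$, and we call $\delta$ \emph{Abhyankar} if equality holds. The same remark, with the additivity of transcendence degrees, shows that the restriction of an Abhyankar degree function to a subalgebra is Abhyankar. We need one further standard property.

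\begin{lemma}[Testing on a transcendence basis]\label{lem:test}
Let $\delta$ be real, and let $z_1,\ldots,z_d\in B$ have algebraically independent leading forms. Let $D\in\Der_\K(B)$ and $c\in\R$. If $\delta(Dz_i)\leq\delta(z_i)+c$ for all $i$, then $\delta(Da)\leq\delta(a)+c$ for all $a\in B$.
\end{lemma}

\begin{proof}
Extend $\delta$ and $D$ to an algebraic closure $\overline E$ of $\Frac B$. Let $E$ be the subfield generated over $\K$ by compatible roots of all orders of the $z_i$. The degree of a sum of distinct monomials in the $z_i$, with rational exponents, is the largest degree of a term. So the inequality holds for such sums, and by the quotient rule it holds on $E$.

The value group of $E$ is divisible and the residue characteristic is zero. Hence the inertia group of $\overline E/E$ is trivial, and the valuation ring $\mathcal O_{\overline E}=\{\delta\leq0\}$ is the strict henselization of $\mathcal O_E$; see \cite[\S5.3]{EP} and \cite[Chapter~X]{Ray}. It is thus ind-\'etale over $\mathcal O_E$, so $\Omega_{\mathcal O_{\overline E}/\K}$ is generated by the $dx$ with $x\in\mathcal O_E$. It follows that $\delta(Du)\leq c$ for all $u\in\mathcal O_{\overline E}$. Every nonzero element of $\overline E$ is a monomial times a unit of $\mathcal O_{\overline E}$, and the Leibniz rule finishes the proof.
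\end{proof}

Let $S$ be a finite family of derivations and $\lambda:S\to\Gamma$ a weight. We say that $\delta$ is \emph{compatible} with $\lambda$ if
$$
\delta(Da)\leq\delta(a)+\lambda(D)\qquad(D\in S,\ a\in B).
$$
Each $D\in S$ then induces a derivation $\bar D$ of $\gr_\delta B$, homogeneous of degree $\lambda(D)$ and possibly zero. We call the resulting family $\bar S$. A word or commutator $u$ induces an operator $\bar u$ of degree $\lambda(u)$, which is given by the same expression in $\bar S$. By Lemma~\ref{lem:test}, any derivation raises a real Abhyankar degree function by a bounded amount.

\xc{Composing flows.}
Fix a real Abhyankar degree function $\delta_0$. Let connected commutative linear algebraic groups $G_1,\ldots,G_m$ act rationally on the algebra $B$, not necessarily faithfully. Let $S$ be the family of derivations obtained by concatenating bases of their Lie algebras. We work in one of two settings:
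\begin{enumerate}
\item[(N)] every $G_i$ is $\mathbb G_a$, and all weights are \emph{allowed};
\item[(F)] the $G_i$ are arbitrary, and a weight is \emph{allowed} if all its values have positive real component.
\end{enumerate}
For $j\geq0$, let $E_1,\ldots,E_n$ be the list $S$ repeated $j$ times, and write $E^\alpha:=E_1^{\alpha_1}\cdots E_n^{\alpha_n}$. For an allowed weight $\lambda$, put
$$
\psi_{\lambda,j}(a):=\max_\alpha\bigl(\delta_0(E^\alpha a)-\lambda(E^\alpha)\bigr),\qquad\psi_\lambda:=\psi_{\lambda,d}.
$$

\begin{lemma}\label{lem:flows}
The maximum exists, and $\psi_{\lambda,j}$ is an Abhyankar degree function.
\end{lemma}

\begin{proof}
Let $H:=(G_1\times\cdots\times G_m)^j$. Exponential coordinates embed $\K[H]$ as a dense subalgebra of $\K[[t_1,\ldots,t_n]]$; in setting (N) it is $\K[t]$. Composing the coactions gives an injective algebra homomorphism
$$
\phi:B\longrightarrow B\otimes\K[H]\subseteq B[[t]],\qquad\phi(a)=\sum_\alpha E^\alpha a\,\frac{t^\alpha}{\alpha!}.
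$$
The coefficients of a nonzero $f=\sum f_\alpha t^\alpha\in B\otimes\K[H]$ span a finite-dimensional space. In both settings, therefore, $\delta_0(f_\alpha)-\lambda(E^\alpha)$ has a maximum, attained at finitely many $\alpha$. Let $\ini_\lambda f\in(\gr_{\delta_0}B)[t]$ be the sum of the corresponding terms $\bar f_\alpha t^\alpha$.

Since $(\gr_{\delta_0}B)[t]$ is a domain, this maximum is a degree function on $B\otimes\K[H]$, with leading forms $\ini_\lambda f$. Each $t_i$ is a leading form, by density in setting (F). Hence the graded algebra is all of $(\gr_{\delta_0}B)[t]$, and the degree function is Abhyankar. Its restriction along $\phi$ is $\psi_{\lambda,j}$.
\end{proof}

For fixed $a\ne0$, only finitely many $\alpha$ can attain the maximum as $\lambda$ varies near a given allowed real weight. In particular, $\psi_\lambda(a)$ is continuous on the set of allowed real weights.

The next lemma parallels the familiar fact that an orbit is swept out by a bounded number of flows.

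\begin{lemma}[Stabilization after $d$ rounds]\label{lem:stabilization}
For an allowed weight $\lambda$, the following are equivalent:
\begin{enumerate}
\item for every $a\neq0$, the maximum $\delta_\lambda(a):=\max_u(\delta_0(ua)-\lambda(u))$ over all words $u$ in $S$ exists;
\item $\psi_\lambda$ is compatible with $\lambda$.
\end{enumerate}
In this case $\delta_\lambda=\psi_\lambda$, and we call $\lambda$ \emph{convergent}.
\end{lemma}

\begin{proof}
If (2) holds, then $\delta_0(ua)-\lambda(u)\leq\psi_\lambda(ua)-\lambda(u)\leq\psi_\lambda(a)$, with equality for some $u=E^\alpha$. This gives (1) and $\delta_\lambda=\psi_\lambda$.

Assume (1), and put $\delta:=\delta_\lambda$. For each $a$, the sequence $\psi_{\lambda,j}(a)$ is nondecreasing and eventually equal to $\delta(a)$. Hence $\delta$ is a degree function. It is compatible with $\lambda$ by its definition. Since $\psi_{\lambda,j}\leq\delta$, there is a natural homomorphism $\gr_\delta B\to\gr_{\psi_{\lambda,j}}B$. Its kernel $\fp_j$ is a homogeneous prime ideal, and $\bar a\in\fp_j$ if and only if $\psi_{\lambda,j}(a)<\delta(a)$. Thus $\fp_0\supseteq\fp_1\supseteq\cdots$ and $\bigcap_j\fp_j=0$.

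Let $S^\beta$ range over the ordered monomials in one copy of $S$. We have
$$
\psi_{\lambda,j+1}(a)=\max_\beta\bigl(\psi_{\lambda,j}(S^\beta a)-\lambda(S^\beta)\bigr),
$$
and therefore $\fp_{j+1}=\{x:\bar S^\beta x\in\fp_j\text{ for all }\beta\}$. So the chain is constant as soon as two consecutive terms agree, and it decreases strictly until it reaches $0$. The Krull dimension of $\gr_\delta B$ is at most its transcendence degree, so $\fp_d=0$. This says that $\psi_\lambda=\delta$.
\end{proof}

If $\delta_0$ itself is compatible with an allowed weight, then that weight is convergent, since the empty word attains the maximum.

\begin{proposition}[Critical weights]\label{prop:critical}
Let $\lambda_s:=\lambda_0+s\mu$, where $\lambda_0,\mu$ are real weights. Suppose that the set of $s\in\R$ for which $\lambda_s$ is allowed and convergent is nonempty and has a finite infimum $s_0$, and that $\lambda:=\lambda_{s_0}$ is allowed. Then $\lambda$ is convergent, and $\bar S$ does not act locally nilpotently on $\gr_{\delta_\lambda}B$.
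\end{proposition}

\begin{proof}
Condition (2) of Lemma~\ref{lem:stabilization} passes to the limit by continuity, so $\lambda$ is convergent. Suppose that $\bar S$ acts locally nilpotently. If a word $u$ attains the maximum defining $\delta_\lambda(a)$, then
$$
\delta_\lambda(ua)\geq\delta_0(ua)=\delta_\lambda(a)+\lambda(u),
$$
so $\bar u\bar a\neq0$. Only finitely many words therefore attain this maximum. It follows that the maximum also exists for the weight $\lambda':=\lambda-\eta\mu$. By Lemma~\ref{lem:stabilization}, $\psi_{\lambda'}$ is compatible with $\lambda'$.

By Lemma~\ref{lem:flows}, there are $z_1,\ldots,z_d\in B$ such that the $\ini_{\lambda'}\phi(z_i)$ are algebraically independent. Put $\lambda'':=\lambda-\epsilon\mu$, with $\epsilon>0$ real and small. Only finitely many affine functions of $\epsilon$ are involved in the degrees of the $z_i$ and the $Dz_i$, $D\in S$. For small $\epsilon$ they compare as they do at $\eta$. Hence $\ini_{\lambda''}\phi(z_i)=\ini_{\lambda'}\phi(z_i)$ and
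$$
\psi_{\lambda''}(Dz_i)\leq\psi_{\lambda''}(z_i)+\lambda''(D)\qquad(D\in S,\ 1\leq i\leq d).
$$
By Lemma~\ref{lem:test}, $\psi_{\lambda''}$ is compatible with $\lambda''$. So $\lambda''=\lambda_{s_0-\epsilon}$ is convergent, contrary to the definition of $s_0$.
\end{proof}

\section{Degeneration of locally finite derivations}\label{sec:degeneration}

We keep $\K$ algebraically closed. The following observation turns local finiteness into local nilpotence.

\begin{lemma}\label{lem:vanish}
Let $\delta$ be a real degree function compatible with a positive real weight $\mu$ on $S$. Let $P_n$ be a linear combination of words of weight $c_n$, where $c_n\to\infty$. If $a\ne0$ and the $P_na$ span a finite-dimensional space, then $\bar P_n\bar a=0$ for large $n$.

In particular, a locally finite commutator induces a locally nilpotent derivation, and a subfamily acting locally finitely induces a subfamily acting locally nilpotently.
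\end{lemma}

\begin{proof}
The degrees $\delta(P_na)$ are bounded above, so $\delta(P_na)<\delta(a)+c_n$ for large $n$.
\end{proof}

\begin{proposition}[Critical degeneration]\label{prop:degeneration}
Let $A$ be an affine domain, and let $S\subseteq\LFD(A)$ be a finite family that does not act locally finitely. For every weight $\mu:S\to\R_{>0}$ there is a real degree function $\delta$ on $A$, compatible with $\mu$, such that $\bar S$ does not act locally nilpotently on $\gr_\delta A$.
\end{proposition}

\begin{proof}
We first enlarge $S$ so as to be in setting (F). Let $D\in S$. Its generalized eigenspaces $A_\alpha$ grade $A$ by a finitely generated subgroup $\Lambda\subseteq\K$. The operator $D_{\rm n}$ equal to $D-\alpha$ on $A_\alpha$ is a locally nilpotent derivation of degree zero. Thus $G_D:=\Hom(\Lambda,\mathbb G_m)\times\mathbb G_a$ acts rationally on $A$. An element $H=(\chi,c)$ of its Lie algebra $\Hom(\Lambda,\K)\oplus\K$ acts on $A_\alpha$ as $\chi(\alpha)+cD_{\rm n}$. Choose a basis of this Lie algebra with one member acting as $D$. Doing this for every $D$ gives a family $S^+=S\sqcup T$ as in setting (F).

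Let $L:=\Lie_\K(S)$. We claim that $[H,E]\in L$ for $H\in T$ and $E\in S^+$. Say $H=(\chi,c)\in\Lie(G_D)$. Since $A$ is affine, $\Der_\K(A)$ is $\Lambda$-graded. In degree $\alpha$ we have
$$
\ad_D=\alpha+\ad_{D_{\rm n}},\qquad\ad_H=\chi(\alpha)+c\ad_{D_{\rm n}},
$$
with $\ad_{D_{\rm n}}$ locally nilpotent. Since $\chi(0)=0$, the Chinese remainder theorem expresses $\ad_H$, on each finite-dimensional $\ad_D$-stable subspace, as a polynomial in $\ad_D$ without constant term. Hence $[H,\xi]\in\sum_{j\geq1}\K\ad_D^j\xi$ for every derivation $\xi$. This gives $[T,L]\subseteq L$. For $E\in T$ we then have $[D,E]\in L$, and the same formula gives $[H,E]\in L$, proving the claim.

Write each of these finitely many brackets as a linear combination of commutators in $S$. Extend $\mu$ to $T$ by a positive constant larger than the weights of all the commutators used. Then, for any degree function compatible with $\mu$ on $S^+$, the members of $\bar T$ commute with those of $\bar S^+$.

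Choose $a\in A$ such that the $ua$, for words $u$ in $S$, span an infinite-dimensional space. Take a normal projective completion of the normalization of $\Spec A$. Elements of $A$ with bounded pole orders along its finitely many boundary divisors form a finite-dimensional space. So the pole order $\delta_0$ along some boundary divisor is unbounded on the $ua$. Being divisorial, $\delta_0$ is Abhyankar.

Apply Section~\ref{sec:degree} to $S^+$ and $\delta_0$. The weight $s\mu$ is convergent for large $s$. The number $C:=\max_\alpha\delta_0(E^\alpha a)$, taken over the monomials defining $\psi_\lambda$, is finite. If $s>0$ and $s\mu$ is convergent, then
$$
\delta_0(ua)\leq\psi_{s\mu}(a)+s\mu(u)\leq C+s\mu(u)\qquad\text{for all words }u.
$$
Were this true for arbitrarily small $s$, we would get $\delta_0(ua)\leq C$ for all $u$. Hence the infimum $s_0$ of these $s$ is positive. Put $\delta:=\delta_{s_0\mu}/s_0$. By Proposition~\ref{prop:critical}, $\bar S^+$ does not act locally nilpotently on $\gr_\delta A$. The members of $\bar T$ commute with $\bar S^+$, and they are locally nilpotent by Lemma~\ref{lem:vanish}. Therefore $\bar S$ does not act locally nilpotently.
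\end{proof}

\section{Proof of the rigidity theorems}\label{sec:proof}

The remaining input is the following statement, proved in Section~\ref{sec:lnd}. Put $n_d:=(2d)^{8d}$.

\begin{proposition}[Tests for local nilpotence]\label{prop:lnd}
Let $\K$ be algebraically closed, let $B$ be a domain of transcendence degree at most $d$, and let $S$ be a finite family in $\LND(B)$. Then $S$ acts locally nilpotently in each of the following cases.
\begin{enumerate}
\item[(a)] We have $d\geq2$; for some integer $c\geq0$, the members of $S$ are homogeneous for a grading of rank at least $d-c$, and all commutators of length at most $n_d^{\,c+1}$ are locally nilpotent.
\item[(b)] We have $d=2$; the family $S=(D,E)$ is homogeneous for a grading of rank $2$, and $[D,E]$ is locally nilpotent.
\item[(c)] With $F:=\Frac B$ and $V$ the span of the commutators of length at most $\binom{d+1}2$, every element of $F\otimes_\K V$ is locally nilpotent as an $F$-linear operator on $F\otimes_\K B$.
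\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorems~\ref{thm:main}, \ref{thm:helly} and~\ref{thm:quadratic}]
We begin by restating the hypothesis of Theorem~\ref{thm:quadratic}. Let $w_1,\ldots,w_p$ be the commutators of length at most $\binom{d+1}2$, and let $V$ be their span. Write $A$ as an increasing union of finite-dimensional spaces $U_j$. For fixed $a$, the Zariski closed sets $\{\xi\in V:\xi^na\in U_j\text{ for all }n\}$ cover $V$. As $\K$ is uncountable, one of them equals $V$. So $V$ is power-bounded. Expand
$$
\Bigl(\sum_ic_iw_i\Bigr)^n=\sum_{|\alpha|=n}c^\alpha P_\alpha .
$$
Power-boundedness means that the $P_\alpha a$ span a finite-dimensional space for each $a$. This condition is preserved by extension of scalars.

Extension of scalars to $\overline\K$ also preserves the other hypotheses, and the conclusions descend to $\K$. It does not increase $d(A)$, since associated primes lie over associated primes. By Lemma~\ref{lem:domains} and Proposition~\ref{prop:known}(3), it is thus enough to prove that $S$ acts locally finitely when $\K$ is algebraically closed and $A$ is a domain of dimension at most $d$.

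Suppose that it does not. Choose positive weights $\mu(D)$, $D\in S$, that are linearly independent over $\Q$. Let $B:=\gr_\delta A$ be given by Proposition~\ref{prop:degeneration}, and let $S_0$ consist of the $D\in S$ with $\bar D\neq0$. Then $\bar S_0$ does not act locally nilpotently. For $D\in S_0$, the number $\mu(D)$ is a difference of two degrees occurring in $B$. So the rank $r$ of the grading satisfies
$$
|S_0|\leq r\leq\trdeg B\leq d.
$$

Under the hypothesis of Theorem~\ref{thm:helly}, $S_0$ acts locally finitely by Proposition~\ref{prop:known}(1). This contradicts Lemma~\ref{lem:vanish}.

Under the hypothesis of Theorem~\ref{thm:main}, the commutators in $\bar S_0$ of length at most $N(d)$ are locally nilpotent by Lemma~\ref{lem:vanish}. A single locally nilpotent derivation acts locally nilpotently, so $2\leq|S_0|\leq r\leq d$. This excludes $d=1$. For $d=2$ we contradict Proposition~\ref{prop:lnd}(b). For $d\geq3$ we contradict Proposition~\ref{prop:lnd}(a) with $c=d-2$, since $n_d^{\,d-1}=N(d)$.

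Under the hypothesis of Theorem~\ref{thm:quadratic}, the weight of $P_\alpha$ tends to infinity with $|\alpha|$. By Lemma~\ref{lem:vanish}, each element of $B$ is killed by all but finitely many $\bar P_\alpha$. Hence $\sum c_i\otimes\bar w_i$ is locally nilpotent for all $c_i$ in any extension field of $\K$. This contradicts Proposition~\ref{prop:lnd}(c).
\end{proof}

\section{Locally nilpotent derivations in finite transcendence degree}\label{sec:lnd}

We now prove Proposition~\ref{prop:lnd}. Let $\K$, $B$ and $S$ be as in its statement, and put $F:=\Frac B$ and $L:=\Lie_\K(S)$. Fix a transcendence basis $z_1,\ldots,z_e\in B$, so that $e\le d$. A derivation is determined by its values on the $z_i$, and $\Der_\K(F)=\bigoplus_iF\partial_i$ with $\partial_i:=\partial/\partial z_i$.

\xc{Preliminary facts.}
The first lemma follows the argument of \cite[Corollary~7.1]{Bel}, where $B$ is affine.

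\begin{lemma}[The solvable case]\label{lem:solvable}
If $L$ is solvable, then $S$ acts locally nilpotently.
\end{lemma}

\begin{proof}
For $D\in S$ and $\xi\in L$, the element
\begin{equation}\label{eq:ad}
(\ad_D^n\xi)(z_i)=\sum_k(-1)^k\binom nkD^{n-k}\xi D^kz_i
\end{equation}
vanishes for large $n$. Thus $\ad_D$ is locally nilpotent on $L$. By Proposition~\ref{prop:known}(2) and~(1), $L$ is finite-dimensional and acts locally finitely. By Lie's theorem, $L$ is triangular on each finite-dimensional submodule. The members of $S$ are nilpotent there, hence strictly triangular.
\end{proof}

Let $E$ be any field with $e\leq d$ commuting, linearly independent derivations $\partial_1,\ldots,\partial_e$. The \emph{$q$-jet} of $\xi=\sum\xi_i\partial_i$ is the vector $j^q\xi:=(\partial^\alpha\xi_i)_{i,\,|\alpha|\leq q}$. It has at most
$$
r_q:=d\binom{d+q}d
$$
entries. From the formula
\begin{equation}\label{eq:bracket}
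[\xi,\zeta]_i=\sum_l(\xi_l\,\partial_l\zeta_i-\zeta_l\,\partial_l\xi_i)
\end{equation}
we see that $j^q[\xi,\zeta]$ is an $E$-bilinear function of $j^{q+1}\xi$ and $j^{q+1}\zeta$.

\begin{lemma}[Jets of short commutators]\label{lem:jets}
Fix $q$ and a finite family in $\bigoplus E\partial_i$. Let $J_n$ be the $E$-span of the $q$-jets of its commutators of length at most $n$. If $J_n=J_{n+1}$, then $J_n$ contains the $q$-jets of all commutators. In particular, $J_{r_q}$ contains them all.
\end{lemma}

\begin{proof}
Let $D$ be in the family. The operator $[\partial^\alpha,D]$ has order at most $|\alpha|$. Hence $j^q[D,\xi]=\nabla_D(j^q\xi)$, where $\nabla_D$ is the sum of $D$, acting entrywise, and a matrix over $E$. Every commutator is a linear combination of commutators $[D_1,[D_2,\ldots]]$ of the same length. Since $\nabla_D(fv)=D(f)v+f\nabla_Dv$, we get $J_{n+1}=J_n+\sum_D\nabla_DJ_n$ for $n\geq1$. Both assertions follow.
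\end{proof}

\xc{Primitive Lie algebras.}
Let $W_k$ be the Lie algebra of formal vector fields over $\C$ in $t_1,\ldots,t_k$. We use two classical theorems.

The first is the realization theorem of Guillemin and Sternberg \cite{GS}; see also \cite[\S3]{Dra}. If $\fm$ is a subalgebra of codimension $k<\infty$ in a complex Lie algebra $\fg$, then there is a homomorphism $\rho:\fg\to W_k$ such that $\fm$ is the preimage of the fields vanishing at the origin.

The second is Cartan's classification \cite{Car,Gui}. Suppose that $\fm$ is a maximal subalgebra and that the closure $\fs$ of $\rho(\fg)$ is infinite-dimensional. Then, in suitable coordinates, $\fs$ is one of the following:
\begin{itemize}
\item $W_k$;
\item the algebra of fields preserving the standard volume form ($k\geq2$) or the standard symplectic form, either exactly or up to a constant factor;
\item the algebra of contact fields.
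\end{itemize}

\begin{lemma}\label{lem:cartan}
If $\fs$ is on this list, then $\ad_\xi^q\neq0$ on $\fs$ for all $0\neq\xi\in\fs$ and $q\geq1$.
\end{lemma}

\begin{proof}
In each case $\fs$ contains the image of a nonzero linear differential operator $X:\C[[t]]\to W_k$. Indeed, take $X(f)$ to be $f\partial_1$, or $(\partial_2f)\partial_1-(\partial_1f)\partial_2$, or the Hamiltonian field of $f$, or its contact field. By~\eqref{eq:bracket}, the principal symbol of $\ad_\xi$ is multiplication by the nonzero element $\sum\xi_i\tau_i$ of the domain $\C[[t]][\tau]$. So $\ad_\xi^q\circ X$ has nonzero principal symbol, and is not the zero map.
\end{proof}

\xc{Short commutators of nonnegative weight.}
Call a real weight on $S$ \emph{semibounded} if it is bounded below on the nonzero commutators. The point of the next result is that one list of commutators serves for all semibounded weights.

\begin{proposition}\label{prop:short}
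Suppose that $d\geq2$ and that $L$ is not solvable. There are pairwise commuting nonzero commutators $v_1,\ldots,v_p$, with $p\geq1$ and total length at most $n_d$, such that $\sum_i\lambda(v_i)\geq0$ for every semibounded weight $\lambda$.
\end{proposition}

\begin{proof}
We may ignore the commutation requirement. Indeed, two noncommuting members of a list can be replaced by their bracket. This shortens the list and preserves its total length and total weight.

\emph{Step 1: a subalgebra with the same rank as its second derived algebra.}
The dimensions of the $F$-spans $FL^{(0)}\supseteq FL^{(2)}\supseteq\cdots\supseteq FL^{(2d)}$ lie between $1$ and $d$. Hence $FL^{(j)}=FL^{(j+2)}$ for some $j\leq2d-2$. Let $\Delta_i$ be the balanced bracket in $2^i$ variables: $\Delta_0(x)=x$, and $\Delta_{i+1}$ is the bracket of two copies of $\Delta_i$ in disjoint variables. Its values on commutators span $L^{(i)}$, and they depend $F$-multilinearly on the $i$-jets of the arguments.

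By Lemma~\ref{lem:jets}, $FL^{(j+2)}$ has a basis consisting of values of $\Delta_{j+2}$ on commutators of length at most $r_{2d}$. Each basis element has the form $[[a,b],[a',b']]$, where $a,b,a',b'$ are commutators lying in $L^{(j)}$. Let $S'$ be the family of all these entries. It has at most $4d$ members, each of length at most $4^{d-1}r_{2d}$. The Lie algebra $L':=\Lie_\Q(S')$ satisfies $FL'=FL'^{(2)}\neq0$.

\emph{Step 2: a primitive quotient.}
The coefficients of the members of $S'$ and all their partial derivatives generate a countable subfield of $F$. Embed this subfield in $\C$. The jet maps then extend $\C$-linearly to $\fg:=\C\otimes_\Q L'$. By~\eqref{eq:bracket}, $\fg_0:=\ker j^0$ is a subalgebra. By Step~1, its codimension lies between $1$ and $d$, and $\fg=\fg_0+\fg^{(2)}$.

Choose a maximal proper subalgebra $\fm\supseteq\fg_0$, of codimension $k\leq d$, and a realization $\rho:\fg\to W_k$. Let $\fs$ be the closure of the image, and let $\fs_0$ consist of the fields in $\fs$ vanishing at the origin. Then $\fs_0$ is a maximal subalgebra and $\fs=\fs_0+\fs^{(2)}$.

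Let $\Sigma$ be the set of commutators $v$ in $S'$ with $\rho(v)\neq0$. These are nonzero commutators in $S$, so every semibounded weight is bounded below on $\Sigma$. In Steps~3 and~4, lengths are counted in $S'$.

\emph{Step 3: the case $\dim\fs<\infty$.}
We claim that $\fs$ is not solvable. Otherwise, Lie's theorem gives an $\fs_0$-stable line in $\fs/\fs_0$. Its preimage is a subalgebra, so $k=1$ by maximality. A finite-dimensional transitive subalgebra of $W_1$ is $\mathfrak{sl}_2$ or has dimension at most two \cite[\S1]{Dra}. Thus $\fs^{(2)}=0$, a contradiction.

By Cartan's criterion, the Killing form of $\fs$ is therefore nonzero. Its kernel $\mathfrak r$ is an ideal. It contains every $\xi\in\fs$ whose coefficients vanish to order at least three, because $\ad_\xi\ad_\zeta$ then strictly raises the order of vanishing, for every $\zeta\in\fs$. Hence $\dim\fs/\mathfrak r\leq r_2$, and $\fs/\mathfrak r$ is spanned by the images of commutators of length at most $r_2$. Two such commutators $v_1,v_2\in\Sigma$ have nonzero Killing pairing.

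The operator $\ad_{\rho(v_1)}\ad_{\rho(v_2)}$ is then not nilpotent. As $\fs$ is spanned by finitely many elements of $\rho(\Sigma)$, there is $u\in\Sigma$ with $(\ad_{v_1}\ad_{v_2})^nu\in\Sigma$ for all $n$. It follows that $\lambda(v_1)+\lambda(v_2)\geq0$ for every semibounded $\lambda$. The total length is at most $2r_2$.

\emph{Step 4: the case $\dim\fs=\infty$.}
Remove from $S'$ the members killed by $\rho$; this does not change $\Sigma$. Let $v\in\Sigma$ and $q\geq1$. By Lemma~\ref{lem:cartan} and density, $\ad_{\rho(v)}^q$ is nonzero on the image of some commutator. Its value on a field is a linear function of the $q$-jet of that field, over $E:=\Frac\C[[t]]$. Lemma~\ref{lem:jets}, applied to $\rho(S')$, thus shows:
\begin{equation}\label{eq:u}
\text{there is }u\in\Sigma\text{ of length at most }r_q\text{ with }\ad_v^qu\in\Sigma.
\end{equation}
Now fix $q:=4dr_2$. For each $D\in S'$, use~\eqref{eq:u} to choose $u_D\in\Sigma$ of length at most $r_q$ with $v_D:=\ad_D^qu_D\in\Sigma$. We show that the list $(v_D)$ works.

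Let $\lambda$ be semibounded, and put $c:=\max_{S'}\lambda$ and $\beta:=\inf_\Sigma\lambda>-\infty$. Since $\Sigma$ has arbitrarily long members, $c\geq0$. Applying~\eqref{eq:u} with exponent two gives $\beta\leq2\lambda(v)+r_2c$ for all $v\in\Sigma$. Taking the infimum over $v$, we obtain $\beta\geq-r_2c$. Each $v_D$ has weight at least $\beta$, and if $\lambda(D)=c$, then $\lambda(v_D)\geq qc+\beta$. Therefore
$$
\sum_{D\in S'}\lambda(v_D)\geq qc+|S'|\beta\geq(q-4dr_2)c=0.
$$
The total length is at most $4d(q+r_q)$, which also exceeds the bound of Step~3.

\emph{Step 5: the length in $S$.}
For $d\geq2$ we have $q+1\leq7d^4$, $q\leq r_q\leq d(q+1)^d$ and $r_{2d}\leq d\,8^d$. So the total length in $S$ is at most
\[
4^{d-1}r_{2d}\cdot4d(q+r_q)\leq2d^3(224d^4)^d\leq(2d)^d(2d)^{7d}=n_d.\qedhere
\]
\end{proof}

\xc{Raising the rank of the grading.}

\begin{proof}[Proof of Proposition~\ref{prop:lnd}(a)]
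We argue by induction on $c$, for all $B$ and $S$ at once. Discard the zero members of $S$, and suppose that $S$ does not act locally nilpotently. By Lemma~\ref{lem:solvable}, $L$ is not solvable. Take $v_1,\ldots,v_p$ as in Proposition~\ref{prop:short}. They commute, and they are locally nilpotent by hypothesis. For $a\neq0$, put
$$
\delta_0(a):=\max\{|\alpha|:v^\alpha a\neq0\}\geq0.
$$
This is the restriction of the total degree on $B[t_1,\ldots,t_p]$ along $\exp(\sum t_iv_i)$, so it is an Abhyankar degree function. Moreover, $\delta_0(v_ia)\leq\delta_0(a)-1$.

Consider $S^+:=S\sqcup\{v_1,\ldots,v_p\}$ in setting (N). Let $\lambda_s$ equal $s$ on $S$ and $-1$ on each $v_i$. For large $s$, the function $\delta_0$ is compatible with $\lambda_s$, so $\lambda_s$ is convergent. For $s<0$ it is not convergent, since some element of $B$ survives arbitrarily long words in $S$. Proposition~\ref{prop:critical} gives a convergent weight $\lambda=\lambda_{s_0}$ and a degree function $\delta:=\delta_\lambda$ such that $\bar S^+$ does not act locally nilpotently on $B':=\gr_\delta B$. For $a\neq0$ we have
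\begin{equation}\label{eq:negative}
\delta(a)\geq0,\qquad\delta(v_ia)\leq\delta(a)-1.
\end{equation}

Write the given grading as $B=\bigoplus_{m\in M}B_m$, where $M$ is generated by the degrees that occur. We have $\delta(a)=\max\{|\alpha|-\lambda(u):v^\alpha ua\neq0\}$, and the operators $v^\alpha u$ are homogeneous. So $\delta(a)$ is the maximum of $\delta$ on the homogeneous components of $a$. Consequently $B'$ is graded by $M\times\R$, and the members of $\bar S^+$ are homogeneous. The degrees occurring in $B'$ are the pairs $(m,\delta(a))$ with $0\neq a\in B_m$. They generate a group $M'$ that surjects onto $M$.

We claim that $M'\to M$ is not injective. Otherwise there is an additive map $\ell:M\to\R$ with $\delta(a)=\ell(m)$ for all $0\neq a\in B_m$. Define a weight on $S$ by $\nu(D):=\ell(\deg D)$. We may choose the transcendence basis $z_1,\ldots,z_e$ homogeneous. A nonzero commutator $w$ in $S$ satisfies $wz_k\neq0$ for some $k$, and then
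$$
\nu(w)=\delta(wz_k)-\delta(z_k).
$$
By~\eqref{eq:negative}, $\nu$ is semibounded and $\nu(v_i)\leq-1$ for all $i$. This contradicts the choice of the $v_i$ and proves the claim.

The kernel of $M'\to M$ is thus a nonzero subgroup of $\R$, and the grading of $B'$ has rank at least $d-c+1$. If $c=0$, this is impossible. Let $c\geq1$. A commutator of length at most $n_d^{\,c}$ in $S^+$ is a commutator of length at most $n_d^{\,c+1}$ in $S$. It is therefore locally nilpotent, and so is the derivation it induces on $B'$. By the induction hypothesis $\bar S^+$ acts locally nilpotently, a contradiction.
\end{proof}

\xc{Dimension two.}
Here the derivations are given by Demazure roots; compare \cite{ALS}.

\begin{proof}[Proof of Proposition~\ref{prop:lnd}(b)]
We may assume $D,E\neq0$. Let $P$ be the monoid of degrees occurring in $B$, and let $M$ be the group it generates. Since the rank equals the transcendence degree, the ratio of two nonzero elements of the same degree is algebraic over $\K$, hence constant. As $\K^\times$ is divisible, we can identify $B$ with the monoid algebra $\bigoplus_{m\in P}\K x^m$.

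A nonzero homogeneous derivation has the form $x^m\mapsto f(m)x^{m+\alpha}$, with $f:M\to\K$ additive. If it is locally nilpotent, then each $f(m)$, $m\in P$, is a nonnegative integer multiple of $-f(\alpha)$. After rescaling, we may thus write
$$
Dx^m=f(m)x^{m+\alpha},\qquad Ex^m=g(m)x^{m+\beta},
$$
where $f(\alpha)=g(\beta)=-1$, and $f,g$ take nonnegative integer values on $P$. Put $a:=f(\beta)$ and $b:=g(\alpha)$. If $a\leq0$, then for large $C$ the function $Cf+g$ is nonnegative on $P$ and negative on both $\alpha$ and $\beta$. So $S$ acts locally nilpotently. The case $b\leq0$ is symmetric.

Suppose that $a,b>0$. Then $f$ and $g$ are linearly independent: a ratio $g/f$ would be positive on $P$ and negative on $\alpha$. Take $m_0\in P$ not proportional to $\alpha$, and put $m:=m_0+f(m_0)\alpha$. Since $D^{f(m_0)}x^{m_0}\neq0$, we have $m\in P$. Also $m\neq0$ and $f(m)=0$, so $g(m)>0$. Symmetrically, some $m'\in P$ has $g(m')=0<f(m')$. Thus $ag-bf$ takes both signs on $P$. But $[D,E]x^m=(ag-bf)(m)\,x^{m+\alpha+\beta}$ for all $m\in P$, so $[D,E]$ is not locally nilpotent, a contradiction.
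\end{proof}

\xc{Linear combinations.}

\begin{proof}[Proof of Proposition~\ref{prop:lnd}(c)]
We may assume $d=\trdeg B\geq1$. Put $n:=\binom{d+1}2$, $\fg:=F\otimes_\K L$ and $\fv:=F\otimes_\K V$. Extend the jet maps $F$-linearly to $\fg$, and let $\fg_i:=\ker j^i$. By~\eqref{eq:bracket}, $\fg_0$ is a subalgebra of codimension at most $d$, and $[\fg_1,\fg]\subseteq\fg_0$. Elements of $\fg$ are determined by their values on the $1\otimes z_i$. So~\eqref{eq:ad} shows that $\ad_\xi$ is locally nilpotent on $\fg$ for $\xi\in\fv$.

Define a surjection $\theta:F\otimes_\K B\to F^d$ by $\theta(c\otimes b):=(c\,\partial_kb)_k$. Let $\xi=\sum_lc_l\otimes\xi_l\in\fg_0$. Its $1$-jet reduces to the matrix $Q_{ki}:=\sum_lc_l\,\partial_k(\xi_lz_i)$. Since $\sum_lc_l\,\xi_lz_i=0$ for all $i$, the chain rule gives $\theta\circ\xi=Q\circ\theta$. Hence $Q$ is nilpotent if $\xi\in\fv$. By Gerstenhaber's theorem \cite{Ger}, a linear space of nilpotent $d\times d$ matrices has dimension at most $\binom d2$. Therefore
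$$
\dim_Fj^1(\fv)\leq d+\binom d2=n.
$$

Apply Lemma~\ref{lem:jets} with $q=1$, so that $J_n=j^1(\fv)$. If $\dim J_1\leq1$, then $L$ is abelian by~\eqref{eq:bracket}, and Lemma~\ref{lem:solvable} applies. Otherwise the chain $J_1\subseteq\cdots\subseteq J_n$ cannot be strictly increasing, and so $\fg=\fv+\fg_1$.

Let $\fm\supseteq\fg_0$ be a proper subalgebra. Then $\fm=(\fm\cap\fv)+\fg_1$, and $\fg_1$ acts trivially on $\fg/\fm$. So every element of $\fm$ is nilpotent on $\fg/\fm$. By Engel's theorem, $\fm$ is an ideal of codimension one in a larger subalgebra. Starting from $\fg_0$, we reach $\fg$ in at most $d$ such steps, whence $\fg^{(d)}\subseteq\fg_0$. Since $L\cap\fg_0=0$, the algebra $L$ is solvable, and Lemma~\ref{lem:solvable} applies again.
\end{proof}

\section{Consequences and applications}\label{sec:consequences}

\subsection*{Lower bounds}

\begin{example}\label{ex:sharp}
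Let $d\geq2$. On $\K[x_1,\ldots,x_d]$, put $D_i:=x_{i+1}\partial_{x_i}$ for $i<d$, and $D_d:=x_1^2\partial_{x_d}$. Any $d-1$ of these derivations are triangular for a suitable order of the variables, so they generate a finite-dimensional Lie algebra of locally nilpotent derivations. In particular, all commutators of length less than $d$ are locally nilpotent. However, $D_d\cdots D_1x_1^k=kx_1^{k+1}$, so the whole family does not act locally finitely. By Proposition~\ref{prop:known}(1), it generates an infinite-dimensional Lie algebra.
\end{example}

\begin{example}\label{ex:nonreduced}
Let $n\ge2$ and $A:=\K[t,\epsilon_1,\ldots,\epsilon_n]/(\epsilon_1,\ldots,\epsilon_n)^2$. Then $\dim A=1$ and $d(A)=n+1$. Put $D_i:=\epsilon_{i+1}\partial_{\epsilon_i}$ for $i<n$, and $D_n:=t\epsilon_1\partial_{\epsilon_n}$. As before, any $n-1$ of them generate a finite-dimensional Lie algebra of locally nilpotent derivations. The whole family does not act locally finitely, since $(D_n\cdots D_1)^k\epsilon_1=t^k\epsilon_1$.
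\end{example}

\subsection*{Generated automorphism groups and Popov's problem}

\begin{proof}[Proof of Corollary~\ref{cor:groups}]
By a theorem of Kraft and Zaidenberg \cite[Theorem~A]{KZ}, connected algebraic subgroups of $\Aut(X)$ generate an algebraic subgroup exactly when their Lie algebras generate a finite-dimensional Lie algebra. The members of $S$ are locally finite. Hence (1) implies (2), and it implies (3) by Proposition~\ref{prop:known}(1). The converse implications are Theorems~\ref{thm:helly} and~\ref{thm:main}.
\end{proof}

Let $\K$ be algebraically closed and let $D,E\in\LND(\K[x_1,\ldots,x_n])$. The smallest closed subgroup of $\Aut(\mathbb A^n)$ containing their flows is finite-dimensional if and only if $\Lie_\K(D,E)$ is \cite[Corollary~7.2]{Bel}. By Theorem~\ref{thm:main}, this happens if and only if the commutators in $D,E$ of length at most $N(n)$ are locally finite.

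\subsection*{Control systems}
Consider a polynomial system $\dot x=f_0(x)+\sum_iu_if_i(x)$ on $\R^n$ or $\C^n$. It is \emph{super-linearizable} if the coordinate functions lie in a finite-dimensional space of polynomials stable under all the $f_i$. This is equivalent to the family $(f_i)$ acting locally finitely; see \cite[Corollary~7.3]{Bel}. By Theorem~\ref{thm:helly}, it is enough that every $n$ or fewer of the fields admit such a space. By Theorem~\ref{thm:quadratic}, it is also enough that each Lie polynomial of degree at most $\binom{n+1}2$ in the fields admits one on its own.

\subsection*{Positive characteristic}
A test of bounded length also exists in characteristic $p$. There it follows from Shirshov's classical argument, and it sharpens \cite[Theorem~1]{BP}.

\begin{proposition}\label{prop:charp}
Let $A$ be a commutative algebra generated by $a_1,\ldots,a_n$ over a field $k$ of characteristic $p>0$. Let $S$ be a finite family of derivations whose commutators of length at most $2p^n$ are locally finite. Then the associative algebra $U$ generated by $S$ is finite-dimensional.
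\end{proposition}

\begin{proof}
Over $R:=k[a_1^p,\ldots,a_n^p]$, the module $A$ has $p^n$ generators. By the Amitsur--Levitzki theorem, $U\subseteq\End_R(A)$ satisfies the standard identity of degree $h:=2p^n$. Order words by length and then lexicographically. Call a word \emph{reduced} if it is not a linear combination of smaller words in $U$. Subwords of reduced words are reduced. The identity shows that no reduced word is a product of $h$ nonempty words that decreases under every nontrivial permutation of the factors. By Shirshov's height theorem \cite{Shi}, reduced words are therefore products of boundedly many powers of words of length at most $h$.

If $\dim U=\infty$, it follows that some nonempty word $w$ of length at most $h$ has all its powers reduced. Replacing $w$ by a rotation of its primitive root, we may assume that it is greater than all its other rotations. Such a word is the leading word, with coefficient one, of a commutator $[w]$ \cite[Chapter~5]{Lot}. Then $[w]^j$ has leading word $w^j$, so $[w]$ is not algebraic over $k$. But a locally finite derivation of $A$ is algebraic \cite[Lemma~1]{BP}, a contradiction.
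\end{proof}

\end{document}
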